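\documentclass[letterpaper, twoside, 10pt, leqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
    \setlist[enumerate]{label={\textnormal{(\alph*)}}, nosep}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{definition}
    \newtheorem{pdef}{Definition}[section]
\theoremstyle{plain}
    \newtheorem{plem}{Lemma}[section]
    \newtheorem{pprop}[plem]{Proposition}
    \newtheorem{pmain}{Theorem}
    \newtheorem{pmaincor}[pmain]{Corollary}
    \renewcommand{\thepmain}{\Alph{pmain}}

\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\W}{\mathrm{W}}
\newcommand{\ren}{\mathrm{R}}
\newcommand{\cT}{\mathcal{T}}
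\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[A short proof of the renormalization of Chern-Simons invariant]{A short proof of the renormalization \\ of Chern-Simons invariant \\ for hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Lee's asymptotic formulas for the metric Chern-Simons invariant and the complex volume of a convex-cocompact hyperbolic 3-manifold. The frames in these formulas are parallel along the geodesics normal to the equidistant foliation. Hence the contraction of the metric Chern-Simons form with the unit normal is a constant multiple of the Weitzenb{\"o}ck torsion 2-form of the leaves, which can be integrated exactly. The same contraction computes the complex volume, whose linear divergence comes from the degree of a Gauss map.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{renormalized volume} of Henningson and Skenderis~\cite{HS98} and Graham~\cite{Gra00} is what remains of the volume of a large compact region in an Einstein manifold once its divergent part is subtracted. For convex-cocompact hyperbolic \( 3 \)-manifolds, Krasnov and Schlenker~\cite{KS08} described it through equidistant foliations, the \emph{\( \W \)-volume}, and the \emph{metric at infinity}.

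In finite volume, hyperbolic volume combines with the invariant of Chern and Simons~\cite{CS74} into the \emph{complex volume}; see Neumann and Zagier~\cite{NZ85} and Yoshida~\cite{Yos85}. In infinite volume, one has to specify how the frame behaves in the ends. Guillarmou and Moroianu~\cite{GM14} took a finite part for frames that are even to first order at infinity, and studied it by a conformal compactification. McIntyre and Park~\cite{MP14} used singular frames adapted to the foliation. Lee~\cite{Lee23} introduced \emph{constant frames} and determined the divergent terms for them: they are given by the torsion and the mean curvature of a Weitzenb{\"o}ck connection at infinity.

The purpose of this paper is to prove Lee's results by a much shorter argument. The proof in~\cite{Lee23} cuts the boundary into pieces that carry frames adapted to the foliation, and applies the gauge transformation formula on each piece. It then expands Lie brackets along the foliation, estimates the remainders, and rules out a linear divergence by a second computation at infinity. We work in the given frame throughout, and none of these steps occurs. We do not compactify the manifold either.

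The paper is organized as follows. In Section~\ref{S:metric}, we observe that a constant frame is parallel along the normal geodesics. If \( \varepsilon \) is its coframe and \( n = \varepsilon(N) \) lists the components of the unit normal \( N \), the structure equations then give
\begin{align}
4 \pi^2 \, \iota_N s^* \cs(\bar{\omega}) & = - n \cdot \dd \varepsilon . \label{E:idea}
\end{align}
The right-hand side is \emph{linear} in \( \varepsilon \), and on the leaf at distance \( r \) the coframe is a linear combination of \( e^r \) and \( e^{-r} \). So~\eqref{E:idea} can be integrated exactly. In Section~\ref{S:Weitzenbock}, we recognize \( n \cdot \dd \varepsilon \) as the torsion \( 2 \)-form, which proves the first theorem of~\cite{Lee23}.

\begin{pmain}[Lee] \label{M:A}
Let \( (M, C) \) be a convex-cocompact hyperbolic\/ \( 3 \)-manifold and a compact submanifold as in Definition~\ref{D:cc}, and write \( C_r \) for the closed \( r \)-neighborhood of \( C \). For every constant frame \( s \) on \( M \) (Definition~\ref{D:constant}), the limit
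\begin{align}
\CS^{\ren}_{\SO}(M, C, s) & = \lim_{r \to \infty} \left( \int_{C_r} s^* \cs(\bar{\omega}) + \frac{e^r}{4 \sqrt{2} \pi^2} \int_{\partial C^{\infty}} \tau(s^{\infty}) \right)
\end{align}
exists. Here \( \bar{\omega} \) is the Levi-Civita connection, and \( \tau(s^{\infty}) \) is the torsion\/ \( 2 \)-form of the surface at infinity \( \partial C^{\infty} \) for the frame at infinity \( s^{\infty} \) (Definitions~\ref{D:Weitzenbock} and~\ref{D:infinity}).
\end{pmain}

In Section~\ref{S:complex}, we apply the same contraction to the flat \( \PSL \)-connection \( \omega_{\hat{\varrho}} \) of the hyperbolic structure, and obtain the second theorem of~\cite{Lee23}.

\begin{pmain}[Lee] \label{M:B}
Under the hypotheses of Theorem~\ref{M:A}, let \( \sigma \) be the section of the flat bundle associated with \( s \) by~\eqref{E:sigma}. Then the limit
\begin{align}
\begin{aligned}
4 i \pi^2 \CS^{\ren}_{\PSL}(M, C, \sigma) = \lim_{r \to \infty} \bigg( & 4 i \pi^2 \int_{C_r} \sigma^* \cs(\omega_{\hat{\varrho}}) + \pi r \chi(\partial_{\infty} M) \\
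& + \frac{e^r}{4 \sqrt{2}} \int_{\partial C^{\infty}} \big( H(s^{\infty}) \, \dd a^{\infty} + i \tau(s^{\infty}) \big) \bigg)
\end{aligned}
\end{align}
exists. Here \( \dd a^{\infty} \) and \( H(s^{\infty}) \) are the area form and the Weitzenb{\"o}ck mean curvature of \( \partial C^{\infty} \), and \( \partial_{\infty} M \) is the conformal boundary.
\end{pmain}

\noindent In both theorems, we find that the expression in parentheses differs from its limit by exactly a constant times \( e^{-r} \); see~\eqref{E:exact-A} and~\eqref{E:exact-B}. In~\cite{Lee23}, Theorem~\ref{M:B} is deduced from Theorem~\ref{M:A}, an identity of Yoshida, and the asymptotics of the \( \W \)-volume from~\cite{KS08}. Our proof of it uses none of the three, and the term \( \pi r \chi(\partial_{\infty} M) \) arises from the degree of the Gauss map \( n \). We recover the asymptotics of the \( \W \)-volume while proving the remaining main result of~\cite{Lee23}.

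\begin{pmaincor}[Lee] \label{M:C}
Under the hypotheses of Theorem~\ref{M:B},
\begin{align}
4 i \pi^2 \CS^{\ren}_{\PSL}(M, C, \sigma) & = \W^{\ren}(M, C) + i \pi^2 \CS^{\ren}_{\SO}(M, C, s),
\end{align}
where\/ \( \W^{\ren}(M, C) \) is the renormalized\/ \( \W \)-volume~\eqref{E:W}.
\end{pmaincor}

Our contribution is the proof. The statements, and the notions of constant frame and frame at infinity, are Lee's. Formulas equivalent to those of Lemma~\ref{L:Weitzenbock} and to~\eqref{E:boundary} are also in~\cite{Lee23}, and~\cite{Lee25} studies \( H \) and \( \tau \) through the Gauss map. Combining the connection and the coframe into a flat connection goes back to Ach{\'u}carro and Townsend~\cite{AT86} and Witten~\cite{Wit88}, and the complex version in Lemma~\ref{L:flat} is found in~\cite{Yos85} and~\cite{GM14}. Gauges with a prescribed radial component are customary in \( 3 \)-dimensional gravity~\cite{Ban99, Kra03}, where it is also known that the Chern-Simons action produces the mean curvature term of the \( \W \)-volume~\cite{BM98}. We prove all of these facts that we use.

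\subsubsection*{Notations and conventions}

Frames are smooth, oriented, and orthonormal. A surface with unit normal \( N \) is oriented by putting \( N \) first, and boundaries carry the outward normal. The Weingarten map is \( - \nabla N \), and the mean curvature is its trace. We write \( \alpha L \) for the composition of a \( 1 \)-form \( \alpha \) with an endomorphism \( L \) of the tangent bundle.

For forms with values in \( \mathbb{C}^3 \), we use the bilinear dot and cross products, multiplying components by the wedge product. For \( 1 \)-forms, \( \alpha \times \beta = \beta \times \alpha \), and the \( 3 \)-form \( [\alpha, \beta, \gamma] = \alpha \cdot (\beta \times \gamma) \) is symmetric in all three arguments, because the sign from the determinant cancels the sign from the wedge product. Its contraction with a vector \( X \) is
\begin{align}
\iota_X [\alpha, \beta, \gamma] & = \alpha(X) \cdot (\beta \times \gamma) + \beta(X) \cdot (\gamma \times \alpha) + \gamma(X) \cdot (\alpha \times \beta). \label{E:contraction}
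\end{align}

\section{Metric Chern-Simons invariant of the ends} \label{S:metric}

\subsection{Setup}

The \emph{Chern-Simons form} of a connection \( \omega \) with curvature \( \Omega \) is
\begin{align}
\cs(\omega) & = \langle \omega \wedge \Omega \rangle - \frac{1}{6} \langle \omega \wedge [\omega \wedge \omega] \rangle, \qquad \langle a, b \rangle = - \frac{1}{8 \pi^2} \tr(ab), \label{E:cs}
\end{align}
where the trace is that of \( 3 \times 3 \) matrices on \( \mathfrak{so}(3) \) and of \( 2 \times 2 \) matrices on \( \mathfrak{sl}_2(\mathbb{C}) \).

Let \( s \) be a frame on an oriented hyperbolic \( 3 \)-manifold, and regard its coframe \( \varepsilon \) as an \( \mathbb{R}^3 \)-valued \( 1 \)-form. Identify \( v \in \mathbb{R}^3 \) with \( (y \mapsto v \times y) \in \mathfrak{so}(3) \). The bracket becomes the cross product, \( \langle \cdot, \cdot \rangle \) becomes \( 1 / (4 \pi^2) \) times the dot product, and \( s^* \bar{\omega} \) becomes an \( \mathbb{R}^3 \)-valued \( 1 \)-form \( w \). If a vector field has components \( y \), its covariant derivative has components \( \dd y + w \times y \). In curvature \( -1 \) we have \( R(X, Y) Z = (X \times Y) \times Z \), so Cartan's structure equations read
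\begin{align}
\dd \varepsilon + w \times \varepsilon & = 0, \qquad \dd w + \frac{1}{2} w \times w = \frac{1}{2} \varepsilon \times \varepsilon. \label{E:structure}
\end{align}
Therefore
\begin{align}
4 \pi^2 s^* \cs(\bar{\omega}) & = \frac{1}{2} [w, \varepsilon, \varepsilon] - \frac{1}{6} [w, w, w]. \label{E:metric-cs}
\end{align}

\begin{pdef}[\cite{KS08}] \label{D:cc}
Let \( M \) be a connected oriented complete hyperbolic \( 3 \)-manifold without boundary. We call \( M \) \emph{convex-cocompact} if it contains a compact \( 3 \)-dimensional submanifold \( C \) whose boundary \( S = \partial C \) is smooth and convex and is mapped diffeomorphically onto \( \partial_{\infty} M \) by the outward normal geodesics.
\end{pdef}

\noindent We fix such \( M \) and \( C \), and use the usual coordinates of the equidistant foliation. The normal exponential map identifies \( E = M \setminus \operatorname{int} C \) with \( [0, \infty) \times S \), the first coordinate \( r \) is the distance to \( C \), and \( N = \partial / \partial r \) is the unit normal of the leaves \( S_r = \partial C_r = \{ r \} \times S \). Each leaf is identified with \( S \), and a dot denotes \( \partial / \partial r \). Let \( B_r \) be the Weingarten map of \( S_r \). Convexity means that \( B = B_0 \) is negative semidefinite. A \( 3 \)-form \( \phi \) on \( M \) equals \( \dd r \wedge \iota_N \phi \) on \( E \), so
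\begin{align}
\frac{\dd}{\dd r} \int_{C_r} \phi & = \int_{S_r} \iota_N \phi. \label{E:Fubini}
\end{align}

\subsection{Constant frames}

Put \( A_r = \cosh(r) I - \sinh(r) B \).

\begin{pdef}[{\cite[Definition~2.3]{Lee23}}] \label{D:constant}
A frame \( s \) on \( M \) is \emph{constant} (along \( \{ S_r \}_{r \ge 0} \)) if, for every \( (r, x) \in E \), the linear map
\begin{align}
T_{(r, x)} M \to T_{(0, x)} M, \qquad c N + X \mapsto c N + A_r X \qquad (c \in \mathbb{R}, \ X \in T_x S) \label{E:transport}
\end{align}
takes \( s|_{(r, x)} \) to \( s|_{(0, x)} \).
\end{pdef}

\noindent Fix a constant frame \( s \). Along \( S \), let \( n = \varepsilon(N) \colon S \to \mathbb{S}^2 \) be the \emph{Gauss map} and let \( \theta_0 \) be the restriction of \( \varepsilon \) to \( TS \). Setting \( \theta_{\pm} = \frac{1}{\sqrt{2}} \theta_0 (I \mp B) \), Definition~\ref{D:constant} says exactly that, on \( E \),
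\begin{align}
\varepsilon & = n \, \dd r + \theta_r, \qquad \text{where} \quad \theta_r = \theta_0 A_r = \frac{e^r \theta_+ + e^{-r} \theta_-}{\sqrt{2}}. \label{E:coframe}
\end{align}
Note that \( n \) is independent of \( r \), and that \( \ddot{\theta}_r = \theta_r \).

\begin{plem} \label{L:parallel}
The following hold for a constant frame.
\begin{enumerate}
\item \( w(N) = 0 \) on \( E \).
\item \( \dot{\theta}_r = \dd n + w \times n = - \theta_r B_r \) as\/ \( 1 \)-forms on \( S_r \).
\end{enumerate}
\end{plem}
\begin{proof}
Let \( X \in T_x S \). The field \( J(r) = (0, X) \) along the geodesic \( r \mapsto (r, x) \) comes from a variation through normal geodesics. It is therefore a Jacobi field orthogonal to \( N \), and \( J' = \nabla_J N = - B_r J \). The Jacobi equation is \( J'' = J \), with \( J(0) = X \) and \( J'(0) = - B X \), so \( J(r) \) is the parallel translate of \( A_r X \). As \( N \) is also parallel, the map~\eqref{E:transport} is parallel transport. Hence \( s \) is parallel along \( N \), which is~(a). In this parallel frame, \( J \) has components \( \theta_r(X) \), so \( J' \) has components \( \dot{\theta}_r(X) \). Now~(b) is the equality \( J' = \nabla_J N = - B_r J \) written in components.
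\end{proof}

\subsection{The integral along the foliation}

\begin{pprop} \label{P:metric}
On \( E \), we have\/ \( 4 \pi^2 \, \iota_N s^* \cs(\bar{\omega}) = - n \cdot \dd \varepsilon \).
\end{pprop}
\begin{proof}
Contract~\eqref{E:metric-cs} using~\eqref{E:contraction}. Since \( w(N) = 0 \) and \( \varepsilon(N) = n \), the result is \( n \cdot (w \times \varepsilon) \). This equals \( - n \cdot \dd \varepsilon \) by~\eqref{E:structure}.
\end{proof}

For an \( \mathbb{R}^3 \)-valued \( 1 \)-form \( \beta \) on \( S \), define the linear functional
\begin{align}
\cT(\beta) & = \int_S n \cdot \dd \beta.
\end{align}
By~\eqref{E:Fubini} and Proposition~\ref{P:metric}, the derivative of \( 4 \pi^2 \int_{C_r} s^* \cs(\bar{\omega}) \) is \( - \cT(\theta_r) = - \cT(\ddot{\theta}_r) \). Thus the real number
\begin{align}
Y & = \int_{C_r} s^* \cs(\bar{\omega}) + \frac{1}{4 \pi^2} \cT(\dot{\theta}_r) \label{E:Y}
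\end{align}
does not depend on \( r \ge 0 \). Substituting \( \dot{\theta}_r = (e^r \theta_+ - e^{-r} \theta_-) / \sqrt{2} \), we obtain
\begin{align}
\int_{C_r} s^* \cs(\bar{\omega}) + \frac{e^r}{4 \sqrt{2} \pi^2} \cT(\theta_+) & = Y + \frac{e^{-r}}{4 \sqrt{2} \pi^2} \cT(\theta_-). \label{E:exact-A}
\end{align}
For Theorem~\ref{M:A}, it only remains to compare \( \cT(\theta_+) \) with the definition of \( \tau(s^{\infty}) \).

\section{Weitzenb{\"o}ck geometry at infinity} \label{S:Weitzenbock}

\subsection{Torsion and mean curvature}

In this subsection, \( \Sigma \) is a surface with unit normal \( N \) and area form \( \dd a \) in any oriented Riemannian \( 3 \)-manifold, and \( s \) is any frame, with coframe \( \varepsilon \). Put \( n = \varepsilon(N) \) and \( \theta = \varepsilon|_{T \Sigma} \).

\begin{pdef}[{\cite[Section~3]{Lee23}}] \label{D:Weitzenbock}
The \emph{Weitzenb{\"o}ck connection} \( \nabla^s \) is the connection that makes \( s \) parallel. The \emph{torsion\/ \( 2 \)-form} \( \tau(s) \) is the \( N \)-component of its torsion tensor, restricted to \( \Sigma \). The \emph{mean curvature} \( H(s) \) is the trace of \( B^s = - \nabla^s N \colon T \Sigma \to T \Sigma \).
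\end{pdef}

\begin{plem} \label{L:Weitzenbock}
Every endomorphism \( L \) of \( T \Sigma \) satisfies \( n \cdot (\theta L \times \theta) = \tr(L) \, \dd a \). Moreover,
\begin{align}
\tau(s) & = n \cdot \dd \theta \quad \text{and} \quad H(s) \, \dd a = - n \cdot (\dd n \times \theta).
\end{align}
\end{plem}
\begin{proof}
We have \( n \cdot (\theta(X_1) \times \theta(X_2)) = \dd a (X_1, X_2) \). So \( n \cdot (\theta L \times \theta) \) takes the value \( \dd a (L X_1, X_2) + \dd a (X_1, L X_2) = \tr(L) \, \dd a (X_1, X_2) \) on \( (X_1, X_2) \). The connection \( \nabla^s \) acts on components by \( \dd \). Hence its torsion has components \( \dd \varepsilon \), which gives \( \tau(s) \). Likewise \( \theta B^s = - \dd n \), and taking \( L = B^s \) gives \( H(s) \).
\end{proof}

\subsection{The frame at infinity}

We return to a constant frame \( s \) on \( M \), and put \( V_r = (I - B_r) / \sqrt{2} \). Lemma~\ref{L:parallel}(b) and~\eqref{E:coframe} give
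\begin{align}
\theta_r V_r & = \frac{\theta_r + \dot{\theta}_r}{\sqrt{2}} = e^r \theta_+. \label{E:V}
\end{align}
In other words \( A_r V_r = e^r V_0 \), so \( \det V_r > 0 \) by convexity.

\begin{pdef}[{\cite[Subsection~2.4]{Lee23}}] \label{D:infinity}
Pull back the metric and the frame \( s \) by the automorphism \( c N + X \mapsto c N + V_r X \) of \( TE \). The resulting frame \( s^{\infty} \) is the \emph{frame at infinity}. We write \( \partial C^{\infty} \) for the surface \( S \) in \( E \) with the new metric; its induced metric is the \emph{metric at infinity} of~\cite{KS08}.
\end{pdef}

\begin{proof}[Proof of Theorem~\ref{M:A}]
By~\eqref{E:coframe} and~\eqref{E:V}, the coframe of \( s^{\infty} \) is \( n \, \dd r + e^r \theta_+ \), and \( N \) is still the unit normal of \( S \). Lemma~\ref{L:Weitzenbock} at \( r = 0 \) yields
\begin{align}
\tau(s^{\infty}) & = n \cdot \dd \theta_+ \quad \text{and} \quad H(s^{\infty}) \, \dd a^{\infty} = - n \cdot (\dd n \times \theta_+). \label{E:infinity}
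\end{align}
So the left-hand side of~\eqref{E:exact-A} is the expression in Theorem~\ref{M:A}, and it converges to \( \CS^{\ren}_{\SO}(M, C, s) = Y \).
\end{proof}

\section{Complex volume} \label{S:complex}

\subsection{The flat connection}

Let \( G = \PSL \), and write \( M = \mathbb{H}^3 / \hat{\varrho}(\pi_1 M) \), where \( \hat{\varrho} \) is the monodromy representation. The left-invariant Maurer-Cartan form \( \mu \) of \( G \) induces a flat connection \( \omega_{\hat{\varrho}} \) on \( \mathbb{H}^3 \times_{\hat{\varrho}} G \to M \). Fix a base frame \( f = (f_1, f_2, f_3) \) at a point of \( \mathbb{H}^3 \). The map \( g \mapsto g_* f \) identifies \( G \) with the frame bundle of \( \mathbb{H}^3 \), so the lift of \( s \) is an equivariant map \( \tilde{s} \colon \mathbb{H}^3 \to G \). The section associated with \( s \) is
\begin{align}
\sigma([p]) & = [p, \tilde{s}(p)] \qquad (p \in \mathbb{H}^3), \label{E:sigma}
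\end{align}
and \( \sigma^* \omega_{\hat{\varrho}} \) lifts to \( \tilde{s}^* \mu \).

\begin{plem} \label{L:flat}
The\/ \( \mathbb{C}^3 \)-valued form \( \zeta = w - i \varepsilon \) satisfies
\begin{align}
\dd \zeta & = - \frac{1}{2} \zeta \times \zeta \quad \text{and} \quad 4 i \pi^2 \sigma^* \cs(\omega_{\hat{\varrho}}) = - \frac{i}{24} [\zeta, \zeta, \zeta]. \label{E:complex-cs}
\end{align}
\end{plem}
\begin{proof}
The first equality is~\eqref{E:structure}. For the second, recall that in the upper half-space model, \( \xi = \operatorname{diag}(i/2, -i/2) \) generates the unit-speed positive rotation about the upward vertical axis, while \( - i \xi \) generates the unit-speed translation along it. By conjugation, the generator \( \xi \) of such a rotation about any oriented geodesic has \( \tr \xi^2 = - 1/2 \), and \( - i \xi \) generates the translation along that geodesic.

Let \( \xi_k \) generate the rotation about the geodesic tangent to \( f_k \). The \( \xi_k \) correspond to the standard basis of \( \mathfrak{so}(3) = \mathbb{R}^3 \) under the isotropy representation, and \( \tr(\xi_j \xi_k) = - \delta_{jk} / 2 \) by polarization. So they form a complex basis of \( \mathfrak{sl}_2(\mathbb{C}) \) in which the bracket is the cross product and \( \langle \cdot, \cdot \rangle \) is \( 1 / (16 \pi^2) \) times the dot product.

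Let \( \hat{w} \) and \( \hat{\varepsilon} \) be the connection form and the solder form on the frame bundle \( G \); both are left-invariant. Since \( \xi_k \) rotates \( f \) about \( f_k \), while \( - i \xi_k \) transports \( f \) in parallel in the direction \( f_k \), the pair \( (\hat{w}^j, \hat{\varepsilon}^j) \) takes the value \( (\delta_{jk}, 0) \) on \( \xi_k \) and \( (0, \delta_{jk}) \) on \( - i \xi_k \). Hence \( \mu = \sum_k (\hat{w}^k - i \hat{\varepsilon}^k) \xi_k \), and \( \sigma^* \omega_{\hat{\varrho}} = \sum_k \zeta^k \xi_k \). As the curvature vanishes, \eqref{E:cs} gives \( \sigma^* \cs(\omega_{\hat{\varrho}}) = - [\zeta, \zeta, \zeta] / (96 \pi^2) \).
\end{proof}

\subsection{The integral along the foliation}

The contraction with \( N \) is again linear.

\begin{pprop} \label{P:complex}
On \( E \), we have\/ \( 4 i \pi^2 \, \iota_N \sigma^* \cs(\omega_{\hat{\varrho}}) = \frac{1}{4} n \cdot \dd \zeta \).
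\end{pprop}
\begin{proof}
Lemma~\ref{L:parallel}(a) gives \( \zeta(N) = - i n \). By~\eqref{E:contraction} and~\eqref{E:complex-cs}, the left-hand side equals \( - \frac{i}{8} \zeta(N) \cdot (\zeta \times \zeta) = - \frac{1}{8} n \cdot (\zeta \times \zeta) = \frac{1}{4} n \cdot \dd \zeta \).
\end{proof}

To integrate the real part, we use a second linear functional on \( 1 \)-forms on \( S \),
\begin{align}
\cH(\beta) & = - \int_S n \cdot (\dd n \times \beta).
\end{align}
If \( n \cdot \beta = 0 \), expanding the double cross product gives \( n \cdot (\beta \times (w \times n)) = - \beta \cdot w \). By Lemma~\ref{L:parallel}(b), this says that, on \( S_r \),
\begin{align}
\beta \cdot w & = n \cdot \big( \beta \times (\dd n - \dot{\theta}_r) \big) \qquad \text{whenever} \ n \cdot \beta = 0. \label{E:tangential}
\end{align}

\begin{plem} \label{L:Gauss}
For all \( r \ge 0 \), we have \( \int_{S_r} n \cdot \dd w = - \cH(\dot{\theta}_r) - 4 \pi \chi(S) \).
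\end{plem}
\begin{proof}
Stokes' theorem and~\eqref{E:tangential} with \( \beta = \dd n \) give
\begin{align*}
\int_{S_r} n \cdot \dd w & = - \int_{S_r} \dd n \cdot w = - \cH(\dot{\theta}_r) - \int_S n \cdot (\dd n \times \dd n).
\end{align*}
The last integrand is twice the pullback of the area form of \( \mathbb{S}^2 \), so it represents \( 4 \pi \) times the Euler class of \( n^* T \mathbb{S}^2 \). Since \( \theta_0 \colon TS \to n^* T \mathbb{S}^2 \) is an isomorphism of oriented bundles, its integral is \( 4 \pi \chi(S) \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{M:B}]
By~\eqref{E:Fubini}, Proposition~\ref{P:complex}, and Lemma~\ref{L:Gauss},
\begin{align*}
\frac{\dd}{\dd r} \left( 4 i \pi^2 \int_{C_r} \sigma^* \cs(\omega_{\hat{\varrho}}) \right) & = - \frac{1}{4} \cH(\dot{\theta}_r) - \pi \chi(S) - \frac{i}{4} \cT(\theta_r).
\end{align*}
As \( \theta_r = \ddot{\theta}_r \), the complex number
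\begin{align}
Z & = 4 i \pi^2 \int_{C_r} \sigma^* \cs(\omega_{\hat{\varrho}}) + \pi r \chi(S) + \frac{1}{4} \cH(\theta_r) + \frac{i}{4} \cT(\dot{\theta}_r) \label{E:Z}
\end{align}
does not depend on \( r \ge 0 \). Substituting~\eqref{E:coframe}, we obtain
\begin{align}
\begin{aligned}
& 4 i \pi^2 \int_{C_r} \sigma^* \cs(\omega_{\hat{\varrho}}) + \pi r \chi(S) + \frac{e^r}{4 \sqrt{2}} \big( \cH(\theta_+) + i \cT(\theta_+) \big) \\
& \qquad = Z - \frac{e^{-r}}{4 \sqrt{2}} \big( \cH(\theta_-) - i \cT(\theta_-) \big).
\end{aligned} \label{E:exact-B}
\end{align}
By~\eqref{E:infinity} and \( \chi(S) = \chi(\partial_{\infty} M) \), the left-hand side is the expression in Theorem~\ref{M:B}. It converges to \( 4 i \pi^2 \CS^{\ren}_{\PSL}(M, C, \sigma) = Z \).
\end{proof}

\subsection{The W-volume}

Let \( \dd a_r \) be the area form of \( S_r \). With our sign convention, the \( \W \)-volume of~\cite{KS08} and its renormalization are
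\begin{align}
\begin{aligned}
\W(C_r) & = \Vol(C_r) + \frac{1}{4} \int_{S_r} \tr(B_r) \, \dd a_r, \\
\W^{\ren}(M, C) & = \lim_{r \to \infty} \big( \W(C_r) + \pi r \chi(S) \big).
\end{aligned} \label{E:W}
\end{align}

\begin{proof}[Proof of Corollary~\ref{M:C}]
Expanding~\eqref{E:complex-cs} and comparing with~\eqref{E:metric-cs} gives
\begin{align*}
4 i \pi^2 \sigma^* \cs(\omega_{\hat{\varrho}}) & = \frac{1}{24} [\varepsilon, \varepsilon, \varepsilon] - \frac{1}{8} [w, w, \varepsilon] + i \pi^2 s^* \cs(\bar{\omega}).
\end{align*}
Here \( [\varepsilon, \varepsilon, \varepsilon] = 6 \, \dd \mathrm{vol} \), and \( \dd (\varepsilon \cdot w) = - \frac{1}{2} [w, w, \varepsilon] - \frac{1}{2} [\varepsilon, \varepsilon, \varepsilon] \) by~\eqref{E:structure}. We arrive at Yoshida's identity~\cite[Lemma~3.1]{Yos85},
\begin{align}
4 i \pi^2 \sigma^* \cs(\omega_{\hat{\varrho}}) & = \dd \mathrm{vol} + \frac{1}{4} \, \dd (\varepsilon \cdot w) + i \pi^2 s^* \cs(\bar{\omega}). \label{E:Yoshida}
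\end{align}
Next, take \( \beta = \theta_r \) in~\eqref{E:tangential}. Since \( - \dot{\theta}_r = \theta_r B_r \), Lemma~\ref{L:Weitzenbock} with \( L = B_r \) gives
\begin{align}
\int_{S_r} \varepsilon \cdot w & = - \cH(\theta_r) + \int_{S_r} \tr(B_r) \, \dd a_r. \label{E:boundary}
\end{align}
Integrate~\eqref{E:Yoshida} over \( C_r \), using Stokes' theorem and~\eqref{E:boundary}, and insert the result in~\eqref{E:Z}. The terms \( \cH(\theta_r) \) cancel, and~\eqref{E:Y} leaves
\begin{align}
Z & = \W(C_r) + \pi r \chi(S) + i \pi^2 Y \qquad (r \ge 0).
\end{align}
Hence \( \W(C_r) + \pi r \chi(S) \) is independent of \( r \), as was first shown in~\cite[Lemma~4.2]{KS08}, and it equals \( \W^{\ren}(M, C) \). The numbers \( Y \) and \( Z \) are the limits in Theorems~\ref{M:A} and~\ref{M:B}, so the corollary follows.
\end{proof}

\end{document}
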